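\documentclass[10pt, journal, final, twocolumn]{IEEEtran}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{cite}
\allowdisplaybreaks[1]

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}

\newcommand{\HIU}{\mathcal{HIU}}
\newcommand{\MVU}{\mathcal{MVU}}
\newcommand{\SIU}{\mathcal{SIU}}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\begin{document}
\title{Resilient Distributed Estimation: Exponential and Finite-Time Recovery Without Prior Knowledge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A network of agents must estimate a vector parameter while an adversary overwrites a changing fraction $s$ of their measurements. The Saturated Innovation Update of Chen, Kar, and Moura converges polynomially for $s<1/2$, and its exponentially convergent variant requires $s<3/10$. We introduce the Hyperbolic Innovation Update ($\HIU$), in which each agent adapts its own saturation threshold. For every gain $\alpha>0$ and every $s<1/2$, the errors of $\HIU$ decay as $e^{-\alpha(1-2s)t}$ on every connected network, even a directed and time-varying one. The agents need no bound on the parameter, on $s$, or on the size or spectrum of the network. Under noise of unknown magnitude, the error falls exponentially to a multiple of that magnitude. Combining $\HIU$ with a majority vote gives an estimator with no tuning parameters that is exact after finitely many steps without noise and meets the error bound of the centralized geometric median with noise. For labeled agents on a fixed graph, we also determine the optimal time of exact recovery to within a factor of about three.
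\end{abstract}

\section{Introduction}

Suppose that every agent in a network repeatedly measures a parameter $\theta^*$, and that an attacker replaces some of the measurements by values of its choice. No estimator can withstand an attack on half of the sensors. Chen, Kar, and Moura~\cite{SIU} showed that any smaller fraction can be withstood using only exchanges between neighbors. Their result leaves three questions: 1) How quickly can $\theta^*$ be recovered at this level of resilience? 2) What must the agents know in advance? 3) Does fast recovery survive measurement noise? We answer them with a consensus+innovations algorithm that treats an estimate and its saturation threshold as a single point of hyperbolic space.

\subsection{Related Work}

The Saturated Innovation Update ($\SIU$) of~\cite{SIU} clips each innovation at a threshold fixed in advance. If less than a fraction $s<1/2$ of the sensors is attacked at each time, its error is $o(t^{-\tau_0})$, where $\tau_0<1$ depends on the step sizes. The threshold is computed from $s$, a bound $\eta$ on $\norm{\theta^*}$, the number of agents, and the Laplacian spectrum. Reference~\cite{CSIU} obtains exponential convergence when less than $3/10$ of the sensors are attacked. Reference~\cite{REWB} extends $\SIU$ to fixed directed graphs, again at a polynomial rate. Reference~\cite{SAGE} proves almost sure convergence for noisy, heterogeneous measurements and a fixed attack set, and~\cite{He} bounds the error of a saturated filter that runs several consensus rounds per measurement. The median protocols of~\cite{Lee, Franceschelli} work in continuous time, with guarantees that depend on a sufficiently strong coupling gain.

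Without noise, the problem is one of finding a majority value. Labeled agents with unlimited memory can solve it by flooding all measurements, and anonymous agents can use the history trees of~\cite{DiLuna}. In both cases the messages grow with the network. Our agents store and send only a constant number of vectors and scalars.

We borrow several ideas. Data on the boundary of hyperbolic space attract a point with unit forces, whose equilibrium is the conformal barycenter~\cite{DouadyEarle}, or the Cauchy maximum likelihood estimate~\cite{McCullagh}; see~\cite{Severa} for this picture. Averaging along geodesics appears in~\cite{Sturm} and, for gossip, in~\cite{Bellachehab}. Multiplicative adaptation of a clipping threshold is used in~\cite{Andrew}. Our treatment of directed links is push-sum~\cite{Kempe, Nedic}. Our voting rule is that of Boyer and Moore~\cite{BoyerMoore}. Summaries of this kind are known to be mergeable~\cite{Agarwal} and have been combined with gossip~\cite{Cafaro}.

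\subsection{Summary of Contributions}

Our main contribution is the Hyperbolic Innovation Update ($\HIU$) and its analysis. To our knowledge, it is the first algorithm of this type that converges exponentially for all $s<1/2$, and the first that does so with no prior information. The exponent can be made as large as desired and does not depend on the network. The attacked fraction need only be below $1/2$ on average over time (Theorem~\ref{thm:exp}).

The same analysis, applied to a Majority Vote Update ($\MVU$), gives exact recovery in finite time. With labels and standard tree constructions, the time is of the order of the diameter, which is optimal (Theorem~\ref{thm:exact}). Voting relies on exact equality of measurements, whereas $\HIU$ is stable under noise (Theorem~\ref{thm:noise}). One estimator has both properties (Corollary~\ref{cor:both}). Finally, we show that $\SIU$ itself can be tuned to converge exponentially for all $s<1/2$, but that no tuning achieves this when $\eta$ is unknown (Proposition~\ref{prop:siu}).

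Section~\ref{sec:background} gives the model and Section~\ref{sec:algorithm} the algorithms. The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:analysis}. Section~\ref{sec:example} solves an example in closed form, and Section~\ref{sec:conclusion} concludes.

\textit{Notation}: We write $\norm{\cdot}$ for the Euclidean norm and the induced matrix norm, $\mathbf{1}$ for the vector of ones, and $u_+=\max\{u,0\}$. Logarithms are natural. Throughout, $0\le s<1/2$ and $\mu=1-2s$.

\section{Background}\label{sec:background}

\subsection{Sensing and Communication Model}

There are $N\ge2$ agents and a static parameter $\theta^*\in\mathbb{R}^M$, which may be any vector. At time $t=0,1,\dots$, agent $n$ measures
\begin{equation}
y_n(t)=\theta^*+w_n(t)+a_n(t),
\end{equation}
where $w_n(t)$ is noise and $a_n(t)$ is the attack. The model of~\cite{SIU} is the \emph{noiseless} case $w_n(t)\equiv0$. Messages travel without error over a directed graph $G_t$.

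\begin{assumption}\label{a:graph}
For some $B$, the union of any $B$ consecutive graphs $G_t$ is strongly connected.
\end{assumption}

\begin{assumption}\label{a:weights}
The agents use nonnegative weight matrices $W(t)$ whose columns sum to one. The entry $W_{nl}(t)$ is positive exactly when $l=n$ or $l$ sends to $n$ at time $t$. All positive entries are at least some $\varrho>0$.
\end{assumption}

\noindent Both assumptions are in force throughout, and the agents know neither $B$ nor $\varrho$. For example, an agent with $d$ out-neighbors may give weight $1/(1+d)$ to each of them and to itself. On an undirected graph with degrees $d_n$, the agents may instead use the symmetric \emph{Metropolis} weights $W_{nl}=1/(1+\max\{d_n,d_l\})$ on the edges. Any fixed connected graph, as in~\cite{SIU}, is covered.

Let $\Phi(t,k)=W(t-1)\cdots W(k)$, with $\Phi(t,t)=I$, and let $m(t)=\Phi(t,0)\mathbf{1}$. We measure the mixing of the network by
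\begin{align}
\Delta_n(t,k)&=\sum_{l=1}^N\left|\frac{\Phi_{nl}(t,k)}{m_n(t)}-\frac1N\right|,\\
H&=\sup_{n,t}\sum_{k=0}^t\Delta_n(t,k).
\end{align}
The following estimates are standard (cf.~\cite{Nedic}); a proof is in the appendix.

\begin{lemma}\label{lem:mix}
There are $C<\infty$ and $\lambda_0<1$ with $\Delta_n(t,k)\le C\lambda_0^{t-k}$, so $H<\infty$. On a fixed connected undirected graph with Metropolis weights, let $\lambda=\norm{W-\mathbf{1}\mathbf{1}^T/N}<1$. Then $\Delta_n(t,k)\le\sqrt N\lambda^{t-k}$ and $H\le(3+\log N)/(1-\lambda)$.
\end{lemma}

\subsection{Attacker Model}

The attacked set at time $t$ is $\mathcal{A}_t=\{n: a_n(t)\ne0\}$. The attacker may know $\theta^*$, the algorithm, and every agent's state, and it may choose a new set and new values at each step. As in~\cite{SIU}, it corrupts only measurements: all agents follow the protocol.

The fraction $1/2$ is a barrier for every algorithm. If one half of the sensors always reads $\theta_1$ and the other half always reads $\theta_2$, either value could be the parameter.

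\section{Hyperbolic Innovation Update ($\HIU$) Algorithm}\label{sec:algorithm}

The \emph{state} of agent $n$ is a pair $z_n(t)=(x_n(t),\gamma_n(t))$, consisting of an estimate $x_n(t)\in\mathbb{R}^M$ and a threshold $\gamma_n(t)>0$. The initial states are arbitrary, with $(0,1)$ as a default. The agent also keeps its mass $m_n(t)$, starting from $m_n(0)=1$. The only design choice is a common gain sequence $\alpha_t\ge0$. An iteration has three steps.

\underline{Innovation}: Write $x=x_n(t)$, $\gamma=\gamma_n(t)$, $y=y_n(t)$, $r=\norm{y-x}$, and $\ell=\alpha_t/m_n(t)$. Agent $n$ computes $\tilde z_n(t)=(\tilde x,\tilde\gamma)$, where
\begin{equation}\label{eq:innov}
\begin{split}
\tilde x&=x+\frac{(e^{2\ell}-1)\gamma^2}{r^2+e^{2\ell}\gamma^2}\,(y-x),\\
\tilde\gamma&=e^{\ell}\gamma\,\frac{r^2+\gamma^2}{r^2+e^{2\ell}\gamma^2}.
\end{split}
\end{equation}
The innovation is saturated, since $\norm{\tilde x-x}\le\gamma\sinh\ell$ for every $y$. For $\ell>0$, the threshold shrinks if $r<e^{\ell/2}\gamma$ and grows if $r>e^{\ell/2}\gamma$.

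\underline{Message Passing}: Agent $l$ sends the state $\tilde z_l(t)$, with weight $W_{nl}(t)m_l(t)$, to each out-neighbor $n$ and to itself.

\underline{Estimate Update}: Agent $n$ merges the weighted states it has received, two at a time and in any order. To merge $(x,\gamma)$ of weight $\omega$ with $(x',\gamma')$ of weight $\omega'$, let $\nu=\omega'/(\omega+\omega')$ and define $d\ge0$, $b$, and $b'$ by
\begin{gather}
\cosh d=\frac{\norm{x-x'}^2+\gamma^2+\gamma'^2}{2\gamma\gamma'},\label{eq:dist}\\
b=\frac{\sinh((1-\nu)d)}{\gamma\sinh d},\qquad b'=\frac{\sinh(\nu d)}{\gamma'\sinh d}.\nonumber
\end{gather}
The merged state has weight $\omega+\omega'$ and equals
\begin{equation}\label{eq:merge}
\left(\frac{bx+b'x'}{b+b'},\ \frac1{b+b'}\right).
\end{equation}
If $d=0$, the two states coincide and the merged state is their common value. The final state is $z_n(t+1)$, and its weight is $m_n(t+1)$. With Metropolis weights, $m_n(t)\equiv1$.

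In the upper half-space model of hyperbolic space, \eqref{eq:innov} moves a distance $\ell$ toward the boundary point $y$, and \eqref{eq:merge} is a weighted midpoint. The proofs assume no familiarity with this geometry.

We also use a discontinuous counterpart, the \emph{Majority Vote Update} ($\MVU$). A \emph{vote} is a pair $(c,\omega)$ of a candidate $c\in\mathbb{R}^M$ and a weight $\omega\ge0$. Votes merge by the rule of~\cite{BoyerMoore}:
\begin{equation}\label{eq:vote}
(c,\omega)\oplus(c',\omega')=
\begin{cases}
(c,\omega+\omega'),&c=c',\\
(c,\omega-\omega'),&c\ne c',\ \omega\ge\omega',\\
(c',\omega'-\omega),&c\ne c',\ \omega<\omega'.
\end{cases}
\end{equation}
Agent $n$ holds a vote $(c_n(t),\omega_n(t))$, initially $(0,0)$. At time $t$, each agent $l$ merges $(y_l(t),\alpha_t)$ into its vote. It sends the result to each out-neighbor $n$ and to itself, with the weight multiplied by $W_{nl}(t)$. Each agent then merges the votes it has received, in any order.

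\section{Main Results}\label{sec:main}

The bounds involve three quantities, none of which the agents need to know:
\begin{align*}
\Lambda_t&=\sum_{k=0}^{t-1}\alpha_k\left(1-\frac{2|\mathcal{A}_k|}{N}\right),\\
H_t&=\max_n\sum_{k=0}^t\alpha_k\Delta_n(t,k)\le H\max_{k\le t}\alpha_k,\\
Q&=\max_n\frac{\norm{x_n(0)-\theta^*}^2+\gamma_n(0)^2}{\gamma_n(0)}.
\end{align*}
The default initial states give $Q=1+\norm{\theta^*}^2$. If a bound $\eta\ge\norm{\theta^*}$ is available, starting at $(0,\eta)$ gives $Q\le2\eta$.

\begin{theorem}[Exponential convergence]\label{thm:exp}
In the noiseless case, for every attack and all $n$ and $t$, $\HIU$ satisfies
\begin{equation}\label{eq:master}
\norm{x_n(t)-\theta^*}\le\frac Q2\,e^{H_t-\Lambda_t}.
\end{equation}
In particular, if $\alpha_t\equiv\alpha>0$ and $|\mathcal{A}_t|\le sN$ for all $t$, then
\begin{equation}\label{eq:exp}
\norm{x_n(t)-\theta^*}\le\frac Q2\,e^{\alpha H}e^{-\alpha(1-2s)t}.
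\end{equation}
\end{theorem}

\noindent There is no upper limit on $\alpha$, and the network enters \eqref{eq:exp} only as a delay of $H/\mu$ steps. The gains $\alpha_t=t+1$ even give an error of $e^{-\mu t^2/2+O(t)}$. By \eqref{eq:master}, a constant gain yields exponential convergence whenever $\limsup_t\frac1t\sum_{k<t}|\mathcal{A}_k|<N/2$, so the attacker may at times control every sensor.

Since no exponential rate is a barrier, we next ask when the error can vanish altogether.

\begin{theorem}[Exact recovery]\label{thm:exact}
Consider the noiseless case.
\begin{enumerate}
\item[(a)] Under $\MVU$, $c_n(t)=\theta^*$ for all $n$ whenever $\Lambda_t>H_t$. With a constant positive gain and $|\mathcal{A}_t|\le sN$ for all $t$, this holds for all $t>H/\mu$. On a fixed undirected graph with Metropolis weights, with $\alpha_0=1$ and all later gains zero, it holds for all $t>\frac{3\log N}{2(1-\lambda)}$ provided $|\mathcal{A}_0|<N/2$.
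\item[(b)] Let the graph be fixed and undirected, with diameter $D$, and let the agents use distinct labels. There is an algorithm with $O(M)$ numbers per agent and per message under which all estimates equal $\theta^*$ for $t\ge3D+1$, provided $|\mathcal{A}_0|<N/2$. No deterministic algorithm guarantees exactness at a time $t\le D-2$ against all attacks on fewer than $N/2$ sensors.
\end{enumerate}
\end{theorem}

\noindent Theorem~\ref{thm:exact} says nothing once there is noise, however small, because honest votes then cancel one another. We therefore return to $\HIU$. Call a time $k$ \emph{$(s,\epsilon)$-good} if at most $sN$ of the values $y_n(k)$ are farther than $\epsilon$ from $\theta^*$.

\begin{theorem}[Noisy measurements]\label{thm:noise}
Let $\epsilon\ge0$. Under $\HIU$, the following hold for every agent $n$.
\begin{enumerate}
\item[(a)] Let $\alpha_t\equiv\alpha>0$. If all times $k$ with $\lfloor\mu t/6\rfloor\le k<t$ are $(s,\epsilon)$-good, then
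\[
\norm{x_n(t)-\theta^*}\le\max\left\{Qe^{\alpha H-\alpha\mu t/4},\ \sqrt{3/\mu}\,e^{2\alpha H}\epsilon\right\}.
\]
\item[(b)] Let $\alpha_t\to0$ and $\sum_t\alpha_t=\infty$. If all large times are $(s,\epsilon)$-good, then
\begin{equation}\label{eq:median}
\limsup_{t\to\infty}\norm{x_n(t)-\theta^*}\le\frac{1-s}{\sqrt{1-2s}}\,\epsilon.
\end{equation}
\item[(c)] Let $\alpha_t\equiv\alpha>0$, and let every $\mathcal{A}_t$ lie in one fixed set of at most $sN$ agents. Suppose each agent's noise is i.i.d.\ over time, with mean zero and $\mathbb{E}\norm{w_l(t)}^2\le\sigma^2$. If each agent uses the running average of its measurements in place of $y$ in \eqref{eq:innov}, then for $t\ge1$
\[
\mathbb{E}\norm{x_n(t)-\theta^*}^2\le Q^2e^{2\alpha H-\alpha\mu t/4}+\frac{1152\,e^{4\alpha H}\sigma^2}{\mu^3t}.
\]
\end{enumerate}
\end{theorem}

\noindent The agents do not know $\epsilon$ or $\sigma$. Part (a) shows the cost of a large gain: it amplifies the noise bound by $e^{2\alpha H}$. The constant in \eqref{eq:median} is free of the network and of the dimension. It equals the constant for the centralized geometric median in~\cite[Lemma~2.1]{Minsker}. In part (c), the use of running averages follows~\cite{SAGE}, and the order $1/t$ cannot be improved even for Gaussian noise and no attack.

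\begin{corollary}\label{cor:both}
Run $\HIU$ with $\alpha_t=(t+1)^{-1/2}$ alongside $\MVU$ with unit gain. For $t\ge1$, let agent $n$ output the point $\hat x_n(t)$ nearest to $c_n(t)$ in the closed ball of radius $1/t$ about $x_n(t)$. Suppose that $|\mathcal{A}_t|\le sN$ and $\norm{w_n(t)}\le\epsilon$ for all $n$ and $t$. Then $\hat x_n(t)$ satisfies \eqref{eq:median}. If $\epsilon=0$, then $\hat x_n(t)=\theta^*$ for all $n$ and all large $t$.
\end{corollary}

Our last result explains why the thresholds must adapt to the data. On a fixed connected undirected graph with neighborhoods $\Omega_n$ and Laplacian $L$, the $\SIU$ recursion of~\cite{SIU} is
\begin{equation}\label{eq:siu}
\begin{split}
x_n(t+1)={}&x_n(t)-\beta_t\sum_{l\in\Omega_n}(x_n(t)-x_l(t))\\
&+\alpha_t\,\mathrm{sat}_{\gamma_t}(y_n(t)-x_n(t)),
\end{split}
\end{equation}
with $x_n(0)=0$. Here $\mathrm{sat}_\gamma$ is the projection onto the ball of radius $\gamma$ about the origin.

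\begin{proposition}\label{prop:siu}
Consider \eqref{eq:siu} in the noiseless case.
\begin{enumerate}
\item[(a)] Suppose $\norm{\theta^*}\le\eta$ and $|\mathcal{A}_t|\le sN$ for all $t$. Let $\chi=\lambda_2(L)/\lambda_N(L)$ and $a=\mu/4$, and choose
\[
\beta_t=\frac1{\lambda_N(L)},\quad\alpha_t=\frac{\chi a}{2\sqrt N},\quad\gamma_t=\frac{\eta}{1-a}\Big(1-\frac{\chi a^2}{\sqrt N}\Big)^t.
\]
Then $\norm{x_n(t)-\theta^*}\le\gamma_t$ for all $n$ and $t$.
\item[(b)] For any nonnegative sequences $\alpha_t,\beta_t,\gamma_t$ fixed in advance, there are $\theta^*\in\mathbb{R}^M$ and an attack on at most one sensor with $\sum_t\max_n\norm{x_n(t)-\theta^*}=\infty$.
\end{enumerate}
\end{proposition}

\noindent Part (a) raises the $3/10$ of~\cite{CSIU} to $1/2$ within the original recursion, but it needs global information and its exponent is small. By part (b), without a bound on $\theta^*$ that recursion cannot guarantee an error of $O(t^{-1-\delta})$ for any $\delta>0$.

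\section{Analysis: Proofs of Theorems~\ref{thm:exp}--\ref{thm:noise}}\label{sec:analysis}

We attach to each state a scalar potential that obeys a linear inequality over the network. Fix $\epsilon\ge0$. For $z=(x,\gamma)$, let
\begin{equation}\label{eq:F}
\begin{split}
p(z)&=\frac{\norm{x-\theta^*}^2+\gamma^2-\epsilon^2}{2\gamma},\\
F(z)&=\log\Big(p(z)_++\sqrt{p(z)_+^2+\epsilon^2}\Big).
\end{split}
\end{equation}
Let $q(z)=(\norm{x-\theta^*}^2+\gamma^2)/\gamma$. When $\epsilon=0$, we have $F=\log q$, which is the Busemann function of the boundary point $\theta^*$. We need two lemmas, both proved in the appendix.

\begin{lemma}\label{lem:pot}
The potential has the following properties.
\begin{enumerate}
\item[(a)] We have $\epsilon\le e^{F(z)}\le\max\{\epsilon,q(z)\}$ and
\[
\norm{x-\theta^*}\le\tfrac12\big(e^{F(z)}+\epsilon^2e^{-F(z)}\big)\le e^{F(z)}.
\]
\item[(b)] The merge \eqref{eq:merge} of $z$ and $z'$ has potential at most $(1-\nu)F(z)+\nu F(z')$.
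\item[(c)] For every $y$, the step \eqref{eq:innov} gives $F(\tilde z)\le F(z)+\ell$.
\item[(d)] Suppose $\norm{y-\theta^*}\le\epsilon$. If $\epsilon=0$, then $F(\tilde z)=F(z)-\ell$. If $\epsilon>0$ and $0<\kappa<1$, then
\[
F(\tilde z)\le\max\{F_\kappa,\,F(z)-\kappa\ell\},\qquad e^{F_\kappa}=\epsilon\sqrt{\tfrac{1+\kappa}{1-\kappa}}.
\]
\end{enumerate}
\end{lemma}

Let $P_{nl}(t)=W_{nl}(t)m_l(t)/m_n(t+1)$. The rows of $P(t)$ sum to one. Applying Lemma~\ref{lem:pot}(b) to each merge in turn gives
\begin{equation}\label{eq:jensen}
F(z_n(t+1))\le\sum_lP_{nl}(t)F(\tilde z_l(t)).
\end{equation}

\begin{lemma}\label{lem:lin}
Let $|\xi_n(t)|\le\alpha_t$ and $\bar\xi(t)=\frac1N\sum_n\xi_n(t)$.
\begin{enumerate}
\item[(a)] If $u_n(t+1)\le\sum_lP_{nl}(t)\big(u_l(t)+\xi_l(t)/m_l(t)\big)$ for all $n$ and $t$, then
\[
u_n(t)\le\max_lu_l(0)+\sum_{k<t}\bar\xi(k)+H_t.
\]
\item[(b)] If $u_n(t+1)\le\sum_lP_{nl}(t)\big(u_l(t)+\xi_l(t)/m_l(t)\big)_+$ for all $n$ and $t$, then $u_n(t)\le\zeta_t+H_t$, where $\zeta_0=\max_lu_l(0)$ and
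\begin{equation}\label{eq:lindley}
\zeta_{t+1}=\max\{\zeta_t+\bar\xi(t),\,H_t\}.
\end{equation}
\end{enumerate}
\end{lemma}

\noindent Equation~\eqref{eq:lindley} is a form of Lindley's queueing recursion~\cite{Lindley}.

\begin{IEEEproof}[Proof (Theorem~\ref{thm:exp})]
Take $\epsilon=0$ and $u_n(t)=F(z_n(t))$, so that $\max_nu_n(0)=\log Q$. Let
\begin{equation}\label{eq:xi}
\xi_n(t)=\begin{cases}\alpha_t,&n\in\mathcal{A}_t,\\-\alpha_t,&n\notin\mathcal{A}_t.\end{cases}
\end{equation}
Then $\sum_{k<t}\bar\xi(k)=-\Lambda_t$. Lemma~\ref{lem:pot}(c) and (d) give
\[
F(\tilde z_n(t))\le u_n(t)+\xi_n(t)/m_n(t).
\]
By \eqref{eq:jensen}, Lemma~\ref{lem:lin}(a) applies, so $u_n(t)\le\log Q-\Lambda_t+H_t$. Lemma~\ref{lem:pot}(a) now yields \eqref{eq:master}. For \eqref{eq:exp}, use $\Lambda_t\ge\alpha\mu t$ and $H_t\le\alpha H$.
\end{IEEEproof}

\begin{IEEEproof}[Proof (Theorem~\ref{thm:exact})]
\underline{Step 1}: Give the vote $(c,\omega)$ the score $\omega$ if $c=\theta^*$ and $-\omega$ otherwise. The score of a merged vote is at least the sum of the two scores. Indeed, if either candidate is $\theta^*$, then \eqref{eq:vote} gives equality. If neither is, the merged weight is at most $\omega+\omega'$. A vote with positive score has candidate $\theta^*$.

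\underline{Step 2}: Let $\psi_n(t)$ be the score of agent $n$ under $\MVU$. With $\xi$ as in \eqref{eq:xi}, Step 1 gives
\[
\psi_n(t+1)\ge\sum_lW_{nl}(t)\big(\psi_l(t)-\xi_l(t)\big).
\]
Thus $u_n(t)=-\psi_n(t)/m_n(t)$ satisfies the hypothesis of Lemma~\ref{lem:lin}(a), with $u_n(0)=0$. Hence $\psi_n(t)>0$ whenever $\Lambda_t>H_t$. For a constant gain $\alpha$, use $\Lambda_t\ge\alpha\mu t$ and $H_t\le\alpha H$. For the single nonzero gain $\alpha_0=1$ and $t\ge1$, we have $\Lambda_t\ge1/N$ and $H_t\le\sqrt Ne^{-(1-\lambda)t}$. This proves (a).

\underline{Step 3}: For (b), we merge votes along a breadth-first tree, built in the standard way~\cite{Lynch}. Agent $n$ keeps a triple $(\rho_n,\delta_n,\pi_n)$ of root, depth, and parent, initially $(n,0,n)$. It also keeps a vote and an estimate, initialized from $y_n(0)$. In each round it sends these to its neighbors and makes three updates:
\begin{itemize}
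\item Its triple becomes the lexicographic minimum of $(n,0,n)$ and the triples $(\rho_l,\delta_l+1,l)$ over its neighbors $l$.
\item Its vote becomes the merge of $(y_n(0),1)$ with the votes of the neighbors $l$ that reported $\pi_l=n$.
\item Its estimate becomes the candidate of this vote if $\pi_n=n$, and the estimate received from $\pi_n$ otherwise.
\end{itemize}
Let $n_0$ be the smallest label. An agent with $\rho_n=n_0$ always has $\delta_n$ at least its distance from $n_0$. By induction on $j$, an agent at distance $j$ from $n_0$ therefore holds, from time $j$ on, the root $n_0$, the depth $j$, and a fixed parent. So from time $D$ on, the parents form a fixed spanning tree of depth at most $D$.

By induction again, from time $D+1+j$ on, an agent whose subtree has height at most $j$ holds a merge of the unit votes of that subtree. By Step 1, the root's score is at least $N-2|\mathcal{A}_0|>0$ from time $2D+1$ on. Its estimate $\theta^*$ reaches every agent within $D$ more rounds.

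\underline{Step 4}: For the lower bound, take an agent $n$ that has another agent at distance $D$. At time $t\le D-2$, its estimate depends only on the measurements of agents within distance $D-2$, and there are at most $N-2$ of these. Split them into two groups, each of size less than $N/2$. Let one group always read $\theta_1$ and the other $\theta_2\ne\theta_1$. These readings are consistent with both $\theta^*=\theta_1$ and $\theta^*=\theta_2$, so agent $n$ errs in at least one case.
\end{IEEEproof}

\begin{IEEEproof}[Proof (Theorem~\ref{thm:noise})]
We may assume $\epsilon>0$, since the case $\epsilon=0$ follows by letting $\epsilon\downarrow0$.

\underline{Step 1}: Fix $\kappa$ with $s/(1-s)<\kappa<1$, and let $\delta=\kappa(1-s)-s>0$. Set $u_n(t)=(F(z_n(t))-F_\kappa)_+$. Let $\xi_n(t)=-\kappa\alpha_t$ if $\norm{y_n(t)-\theta^*}\le\epsilon$, and $\xi_n(t)=\alpha_t$ otherwise. Lemma~\ref{lem:pot}(c) and (d) give
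\[
(F(\tilde z_n(t))-F_\kappa)_+\le\big(u_n(t)+\xi_n(t)/m_n(t)\big)_+.
\]
By \eqref{eq:jensen} and the convexity of the positive part, Lemma~\ref{lem:lin}(b) applies. Therefore
\begin{equation}\label{eq:noisy}
F(z_n(t))\le F_\kappa+\zeta_t+H_t.
\end{equation}
Moreover, $\bar\xi(k)\le\alpha_k$ always, and $\bar\xi(k)\le-\delta\alpha_k$ at good times.

\underline{Step 2}: For (a), take $\kappa=1/(2-2s)$. Then $\delta=\mu/2$ and $e^{2F_\kappa}=\epsilon^2(3-2s)/\mu\le3\epsilon^2/\mu$. Let $\Xi_j=\sum_{k=j}^{t-1}\bar\xi(k)$ and $t_0=\lfloor\mu t/6\rfloor$. For $j\ge t_0$ we have $\Xi_j\le0$, while for $j\le t_0$,
\[
\Xi_j\le\alpha t_0-\tfrac12\alpha\mu(t-t_0)\le\tfrac32\alpha t_0-\tfrac12\alpha\mu t\le-\tfrac14\alpha\mu t.
\]
Unrolling \eqref{eq:lindley} gives
\begin{align*}
\zeta_t&\le\max\Big\{\zeta_0+\Xi_0,\ \alpha H+\max_{1\le j\le t}\Xi_j\Big\}\\
&\le\max\{\zeta_0-\alpha\mu t/4,\ \alpha H\}.
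\end{align*}
By Lemma~\ref{lem:pot}(a), $F_\kappa+\zeta_0\le\max\{F_\kappa,\log Q\}$. So \eqref{eq:noisy} gives
\[
F(z_n(t))\le\max\{\log Q+\alpha H-\alpha\mu t/4,\ F_\kappa+2\alpha H\}.
\]
Since $\norm{x-\theta^*}\le e^{F(z)}$, this proves (a).

\underline{Step 3}: For (b), Lemma~\ref{lem:mix} and $\alpha_t\to0$ imply $H_t\to0$. Given $\iota>0$, we thus have $\zeta_{t+1}\le\max\{\zeta_t-\delta\alpha_t,\iota\}$ for all large $t$. Since $\sum_t\alpha_t=\infty$, the sequence $\zeta_t$ eventually stays at or below $\iota$. Hence \eqref{eq:noisy} gives $\limsup_tF(z_n(t))\le F_\kappa$. Letting $\kappa\downarrow s/(1-s)$, we obtain $\limsup_te^{F(z_n(t))}\le\epsilon/\sqrt\mu$.

The map $U\mapsto(U+\epsilon^2/U)/2$ is increasing for $U\ge\epsilon$. By Lemma~\ref{lem:pot}(a), the limiting error is at most $\epsilon(1+\mu)/(2\sqrt\mu)$, which is \eqref{eq:median}.

\underline{Step 4}: For (c), fix $t$ and let $t_1=\lfloor\mu t/12\rfloor$. Let $\bar w_l(k)$ be the average of $w_l(0),\dots,w_l(k)$, and let $R_l=\sup_{k\ge t_1}\norm{\bar w_l(k)}$. Averages of i.i.d.\ vectors form a reversed martingale, so Doob's $L^2$ inequality gives
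\[
\mathbb{E}R_l^2\le\frac{4\sigma^2}{t_1+1}\le\frac{48\sigma^2}{\mu t}.
\]
Define the random radius $\epsilon$ by $\epsilon^2=\frac4{\mu N}\sum_lR_l^2$. At most $\mu N/4$ agents have $R_l>\epsilon$. For the averaged measurements, every time $k\ge t_1$ is therefore $(s',\epsilon)$-good, where $s'=s+\mu/4$ and $1-2s'=\mu/2$. Applying (a) with $s'$ on each sample path, we get
\[
\norm{x_n(t)-\theta^*}^2\le Q^2e^{2\alpha H-\alpha\mu t/4}+\frac6\mu e^{4\alpha H}\epsilon^2.
\]
Finally, $\mathbb{E}\epsilon^2\le192\sigma^2/(\mu^2t)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof (Corollary~\ref{cor:both})]
Since $\norm{\hat x_n(t)-x_n(t)}\le1/t$, the first claim follows from Theorem~\ref{thm:noise}(b). If $\epsilon=0$, then \eqref{eq:master} gives $\norm{x_n(t)-\theta^*}\le\frac Q2e^{H-\mu\sqrt t}$, which is at most $1/t$ for large $t$. Also, $c_n(t)=\theta^*$ for $t>H/\mu$. When both hold, $\hat x_n(t)=\theta^*$.
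\end{IEEEproof}

\section{An Exactly Solvable Example}\label{sec:example}

In the simulations of~\cite{SIU}, the attacked sensors report $-\theta^*$. For this attack, $\HIU$ has a closed form. Use Metropolis weights and a constant gain $\alpha$, and start every agent at $(0,R)$, where $R=\norm{\theta^*}>0$.

Consider the states $(\theta^*\tanh\tau,\ R/\cosh\tau)$ for $\tau\in\mathbb{R}$. Substitution shows that \eqref{eq:innov} with $y=\pm\theta^*$ changes $\tau$ by $\pm\alpha$, and that \eqref{eq:merge} takes the weighted mean of two values of $\tau$. Hence $x_n(t)=\theta^*\tanh\tau_n(t)$, where
\[
\tau(t+1)=W\big(\tau(t)-\xi(t)\big),\qquad\tau(0)=0,
\]
and $\xi$ is given by \eqref{eq:xi}. The potential equals $\log(2R)-\tau_n(t)$, so the linear inequality in the proof of Theorem~\ref{thm:exp} holds with equality.

If exactly $sN$ sensors are attacked at each time, the network average of $\tau_n(t)$ is $\alpha\mu t$. Some agent has $\tau_n(t)\le\alpha\mu t$, and so
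\[
Re^{-2\alpha\mu t}\le\max_n\norm{x_n(t)-\theta^*}\le Re^{\alpha H-\alpha\mu t}.
\]
The exponent in \eqref{eq:exp} is thus correct to within a factor of two.

\section{Conclusion}\label{sec:conclusion}

Resilience to attacks on any minority of the sensors requires neither slow convergence nor prior knowledge. With one adaptive threshold per agent, $\HIU$ converges at any prescribed exponential rate on switching directed networks, and it is stable under noise. Adding a majority vote makes recovery exact in finite time when there is no noise.

Three questions remain open. Our bound of $3D+1$ rounds uses labels and a fixed graph; without them, we reach only the mixing time of the network. The constant in \eqref{eq:median} grows as $s\to1/2$, whereas a centralized search for the smallest ball containing a majority of the measurements has error at most $2\epsilon$. Finally, we have not treated the heterogeneous measurement matrices of~\cite{SAGE}.

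\appendix

\subsection{Intermediate Results}

For vectors $X=(X_0,X_1,X_2)\in\mathbb{R}\times\mathbb{R}^M\times\mathbb{R}$, define the symmetric bilinear form
\[
[X,Y]=\tfrac12(X_0Y_2+X_2Y_0)-X_1^TY_1.
\]
It has one positive and $M+1$ negative directions. Hence it is negative definite on the orthogonal complement of any $Z$ with $[Z,Z]=1$. We identify the state $z=(x,\gamma)$ with the vector
\[
Z=\gamma^{-1}\big(1,\ x,\ \norm x^2+\gamma^2\big).
\]
The states are exactly the vectors with $[Z,Z]=1$ and positive first coordinate, and the first two coordinates determine $\gamma$ and $x$. Let
\[
E_y=(1,y,\norm y^2),\qquad E^*=(1,\theta^*,\norm{\theta^*}^2-\epsilon^2).
\]
Direct expansion gives the following, with $d$ as in \eqref{eq:dist} and $r=\norm{y-x}$:
\begin{align*}
[Z,Z']&=\cosh d,&[Z,E_y]&=\frac{r^2+\gamma^2}{2\gamma},\\
[Z,E^*]&=p(z),&[E_y,E^*]&=\frac{\norm{y-\theta^*}^2-\epsilon^2}2,\\
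[E_y,E_y]&=0,&[E^*,E^*]&=-\epsilon^2.
\end{align*}

\begin{lemma}\label{lem:line}
Let $Z$ be a state, and let $[Z,T]=0$ and $[T,T]=-1$. Then $Z(\tau)=Z\cosh\tau+T\sinh\tau$ is a state for every real $\tau$. The function $f(\tau)=F(Z(\tau))$ is convex and $1$-Lipschitz. Wherever $p(\tau)=[Z(\tau),E^*]$ is positive,
\begin{equation}\label{eq:fdot}
\dot f=\dot p/\sqrt{p^2+\epsilon^2}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
We have $[Z(\tau),Z(\tau)]=1$. A vector $X$ with $X_0=0$ has $[X,X]\le0$, so the first coordinate of $Z(\tau)$ never vanishes and stays positive. Thus $Z(\tau)$ is a state.

The vectors $\dot Z(\tau)$ and $E^*-p(\tau)Z(\tau)$ are orthogonal to $Z(\tau)$. Their products with themselves are $-1$ and $-(p^2+\epsilon^2)$, and their product with each other is $\dot p$. The Cauchy--Schwarz inequality on the orthogonal complement of $Z(\tau)$ gives $\dot p^2\le p^2+\epsilon^2$. Also, $\ddot p=p$. Where $p>0$, differentiating \eqref{eq:F} gives \eqref{eq:fdot}, and hence
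\[
|\dot f|\le1,\qquad\ddot f=\frac{p\,(p^2+\epsilon^2-\dot p^2)}{(p^2+\epsilon^2)^{3/2}}\ge0.
\]
If $\epsilon=0$, then $p>0$ everywhere and we are done.

If $\epsilon>0$, then $f$ is continuous, $f\ge\log\epsilon$, and $f=\log\epsilon$ exactly where $p\le0$. So $f$ is $1$-Lipschitz. Suppose $f$ exceeded one of its chords. Take a maximal open subinterval on which it does so. There $f>\log\epsilon$, so $f$ is convex on this subinterval. It also meets the chord at both ends, which is a contradiction.
\end{IEEEproof}

\subsection{Proof of Lemma~\ref{lem:pot}}

\begin{IEEEproof}
(a) Let $U=e^{F(z)}$. Clearly $U\ge\epsilon$, with equality if $p\le0$. If $p>0$, then, since $q\ge\gamma$,
\[
U-\epsilon^2/U=2p=q-\epsilon^2/\gamma\le q-\epsilon^2/q,
\]
so $U\le q$. Furthermore,
\[
\norm{x-\theta^*}^2=\epsilon^2+2\gamma p-\gamma^2\le\epsilon^2+p_+^2=\tfrac14(U+\epsilon^2/U)^2.
\]

(b) The case $d=0$ is trivial. Otherwise, $T=(Z'-Z\cosh d)/\sinh d$ satisfies the hypotheses of Lemma~\ref{lem:line}, and
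\[
Z(\tau)=\frac{Z\sinh(d-\tau)+Z'\sinh\tau}{\sinh d}.
\]
Thus $Z(0)=Z$ and $Z(d)=Z'$. The first two coordinates of $Z(\nu d)$ are $b+b'$ and $bx+b'x'$, so $Z(\nu d)$ is the merged state. The claim is the convexity of $f$.

(c) The vector $T=E_y/[Z,E_y]-Z$ satisfies the hypotheses of Lemma~\ref{lem:line}, and
\begin{equation}\label{eq:ray}
Z(\tau)=e^{-\tau}Z+\frac{2\gamma\sinh\tau}{r^2+\gamma^2}\,E_y.
\end{equation}
The first coordinate of $Z(\ell)$ is
\[
\frac{e^{-\ell}r^2+e^\ell\gamma^2}{\gamma(r^2+\gamma^2)}=\frac1{\tilde\gamma},
\]
and the second is $\tilde x/\tilde\gamma$. So $Z(\ell)$ is the state $\tilde z$. The claim is the Lipschitz property of $f$.

(d) By \eqref{eq:ray}, $p(\tau)=e^{-\tau}p(0)+c\sinh\tau$, where $c=[E_y,E^*]/[Z,E_y]\le0$. If $\epsilon=0$, then $c=0$, and so $f(\ell)=f(0)-\ell$.

Let $\epsilon>0$. We have $\dot p+p=ce^\tau\le0$. Wherever $f>F_\kappa$, we have $p>0$, and \eqref{eq:fdot} gives
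\[
\dot f\le-\frac p{\sqrt{p^2+\epsilon^2}}=-\frac{e^{2f}-\epsilon^2}{e^{2f}+\epsilon^2}<-\kappa.
\]
Hence $f$ cannot cross the level $F_\kappa$ upward. If $f(\ell)>F_\kappa$, then $f>F_\kappa$ on all of $[0,\ell]$, and so $f(\ell)\le f(0)-\kappa\ell$.
\end{IEEEproof}

\subsection{Proofs of Lemmas~\ref{lem:mix} and~\ref{lem:lin}}

\begin{IEEEproof}[Proof (Lemma~\ref{lem:mix})]
Let $J=NB$ and $\beta=\varrho^J$. The set of agents reached from a given agent never shrinks, and it grows in every $B$ steps until it contains all agents. So every entry of $\Phi(k+J,k)$ is at least $\beta$. The masses sum to $N$, so $m_n(t)\ge N\beta$ for $t\ge J$. For $t<J$, we have $m_n(t)\ge\varrho^t\ge\beta$.

Each $W(t)$ maps zero-sum vectors to zero-sum vectors and does not increase the $\ell_1$ norm. On such vectors, $\Phi(k+J,k)$ acts as $\Phi(k+J,k)-\beta\mathbf{1}\mathbf{1}^T$. This matrix is nonnegative with column sums $1-N\beta$, so it contracts the $\ell_1$ norm by that factor.

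Let $e_l$ be the $l$th coordinate vector. Then $\Phi_{nl}(t,k)-m_n(t)/N$ is the $n$th entry of $\Phi(t,k)(e_l-m(k)/N)$. The vector $e_l-m(k)/N$ has zero sum and $\ell_1$ norm at most $2$. Hence
\[
\Delta_n(t,k)\le\frac{2N}\beta(1-N\beta)^{\lfloor(t-k)/J\rfloor},
\]
which proves the first claim.

For fixed Metropolis weights, $m(t)\equiv\mathbf{1}$. The matrix $W$ is symmetric, stochastic, and irreducible, with positive diagonal, so $\lambda<1$. Comparing the $\ell_1$ and $\ell_2$ norms gives $\Delta_n(t,k)\le\min\{2,\sqrt N\lambda^{t-k}\}$. Let $j_0=\lceil\log N/(2-2\lambda)\rceil$, so that $\sqrt N\lambda^{j_0}\le1$. Then
\[
H\le2j_0+\frac1{1-\lambda}\le\frac{3+\log N}{1-\lambda}.
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof (Lemma~\ref{lem:lin})]
Define vectors $g(t)$ and $h(t)$ by $h(0)=0$ and
\[
g_n(t)=h_n(t)+\frac{\xi_n(t)}{m_n(t)}-\bar\xi(t),\qquad h(t+1)=P(t)g(t).
\]
The matrix $P(t-1)\cdots P(k)$ has entries $\Phi_{nl}(t,k)m_l(k)/m_n(t)$, and its rows sum to one. Therefore
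\[
g_n(t)=\sum_{k=0}^t\sum_l\left(\frac{\Phi_{nl}(t,k)}{m_n(t)}-\frac1N\right)\xi_l(k),
\]
and $h_n(t)$ is the same sum restricted to $k<t$. Both are at most $H_t$ in absolute value.

For (a), induction on $t$ gives $u_n(t)\le\max_lu_l(0)+\sum_{k<t}\bar\xi(k)+h_n(t)$.

For (b), we show by induction that $u_n(t)\le\zeta_t+h_n(t)$. This holds at $t=0$. If it holds at time $t$, then
\[
u_l(t)+\frac{\xi_l(t)}{m_l(t)}\le\zeta_t+\bar\xi(t)+g_l(t)\le\zeta_{t+1}+g_l(t).
\]
The right side is nonnegative because $\zeta_{t+1}\ge H_t$, so it also bounds the positive part of the left side. Averaging with the weights $P_{nl}(t)$ completes the induction.
\end{IEEEproof}

\subsection{Proof of Proposition~\ref{prop:siu}}

\begin{IEEEproof}
(a) We use the decomposition of~\cite{SIU}. Let $\bar x_t$ be the average estimate, and set
\[
V_t=\Big(\sum_n\norm{x_n(t)-\bar x_t}^2\Big)^{1/2},\qquad U_t=\norm{\bar x_t-\theta^*}.
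\]
Write $\alpha$ for the constant gain, so that $\gamma_{t+1}=(1-2a\alpha)\gamma_t$. We show by induction that $V_t\le a\gamma_t$ and $U_t\le(1-a)\gamma_t$. Both hold at $t=0$.

If they hold at time $t$, then every error is at most $\gamma_t$, so no unattacked innovation is clipped. All clipped innovations have norm at most $\gamma_t$. Since $2a\alpha\le\chi/2$,
\[
V_{t+1}\le(1-\chi)V_t+\alpha\sqrt N\gamma_t\le a(1-\chi/2)\gamma_t\le a\gamma_{t+1}.
\]
With $\phi=|\mathcal{A}_t|/N\le s$, averaging \eqref{eq:siu} gives
\begin{align*}
U_{t+1}&\le(1-\alpha(1-\phi))U_t+\alpha(1-\phi)V_t+\alpha\phi\gamma_t\\
&\le\big(1-a-\alpha\left((1-\phi)(1-2a)-\phi\right)\big)\gamma_t\\
&\le(1-a-2a\alpha)\gamma_t\le(1-a)\gamma_{t+1}.
\end{align*}
The third inequality uses $(1-\phi)(1-2a)-\phi\ge\mu-2a=2a$.

(b) The average estimate moves by at most $\alpha_t\gamma_t$ in step $t$. If $\sum_t\alpha_t\gamma_t<\infty$, choose $\theta^*$ with norm larger than this sum. The largest error then stays bounded away from zero.

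Otherwise, fix a unit vector $v$ and let the attacker set $y_1(t)=x_1(t)\pm\gamma_tv$. The two resulting values of $x_1(t+1)$ are $2\alpha_t\gamma_t$ apart, so one sign gives $\norm{x_1(t+1)-\theta^*}\ge\alpha_t\gamma_t$. Choosing that sign at each step makes the errors non-summable.
\end{IEEEproof}

\begin{thebibliography}{99}
\bibitem{SIU} Y. Chen, S. Kar, and J. M. F. Moura, ``Resilient distributed estimation: Sensor attacks,'' \emph{IEEE Trans. Autom. Control}, vol. 64, 2019. arXiv:1709.06156.
\bibitem{CSIU} Y. Chen, S. Kar, and J. M. F. Moura, ``Resilient distributed estimation: Exponential convergence under sensor attacks,'' in \emph{Proc. IEEE Conf. Decision and Control}, 2018.
\bibitem{REWB} S. Bhattacharyya, K. Rokade, and R. K. Kalaimani, ``Distributed estimation over directed graphs resilient to sensor spoofing,'' \emph{IEEE Trans. Control Netw. Syst.}, 2023. arXiv:2104.04680.
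\bibitem{SAGE} Y. Chen, S. Kar, and J. M. F. Moura, ``Resilient distributed parameter estimation with heterogeneous data,'' \emph{IEEE Trans. Signal Process.}, vol. 67, 2019. arXiv:1812.08902.
\bibitem{He} X. He, X. Ren, H. Sandberg, and K. H. Johansson, ``How to secure distributed filters under sensor attacks,'' arXiv:2004.05409.
\bibitem{Lee} J. G. Lee, J. Kim, and H. Shim, ``Fully distributed resilient state estimation based on distributed median solver,'' arXiv:2002.06605.
\bibitem{Franceschelli} M. Franceschelli, A. Giua, and A. Pisano, ``Finite-time consensus on the median value with robustness properties,'' \emph{IEEE Trans. Autom. Control}, vol. 62, 2017.
\bibitem{DiLuna} G. A. Di Luna and G. Viglietta, ``Optimal computation in anonymous dynamic networks,'' arXiv:2207.08061.
\bibitem{DouadyEarle} A. Douady and C. J. Earle, ``Conformally natural extension of homeomorphisms of the circle,'' \emph{Acta Math.}, vol. 157, 1986.
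\bibitem{McCullagh} P. McCullagh, ``M\"obius transformation and Cauchy parameter estimation,'' \emph{Ann. Statist.}, vol. 24, 1996.
\bibitem{Severa} P. \v{S}evera, ``The geometry of the maximum likelihood of Cauchy-like distributions,'' arXiv:2311.07165.
\bibitem{Sturm} K.-T. Sturm, ``Probability measures on metric spaces of nonpositive curvature,'' \emph{Contemp. Math.}, vol. 338, 2003.
\bibitem{Bellachehab} A. Bellachehab and J. Jakubowicz, ``Random pairwise gossip on $CAT(\kappa)$ metric spaces,'' arXiv:1405.4190.
\bibitem{Andrew} G. Andrew, O. Thakkar, H. B. McMahan, and S. Ramaswamy, ``Differentially private learning with adaptive clipping,'' in \emph{Proc. NeurIPS}, 2021.
\bibitem{Kempe} D. Kempe, A. Dobra, and J. Gehrke, ``Gossip-based computation of aggregate information,'' in \emph{Proc. IEEE FOCS}, 2003.
\bibitem{Nedic} A. Nedi\'c and A. Olshevsky, ``Distributed optimization over time-varying directed graphs,'' \emph{IEEE Trans. Autom. Control}, vol. 60, 2015.
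\bibitem{BoyerMoore} R. S. Boyer and J S. Moore, ``MJRTY: A fast majority vote algorithm,'' in \emph{Automated Reasoning: Essays in Honor of Woody Bledsoe}. Kluwer, 1991.
\bibitem{Agarwal} P. K. Agarwal, G. Cormode, Z. Huang, J. M. Phillips, Z. Wei, and K. Yi, ``Mergeable summaries,'' \emph{ACM Trans. Database Syst.}, vol. 38, 2013.
\bibitem{Cafaro} M. Cafaro, I. Epicoco, and M. Pulimeno, ``Mining frequent items in unstructured P2P networks,'' \emph{Future Gener. Comput. Syst.}, vol. 95, 2019.
\bibitem{Minsker} S. Minsker, ``Geometric median and robust estimation in Banach spaces,'' \emph{Bernoulli}, vol. 21, 2015.
\bibitem{Lindley} D. V. Lindley, ``The theory of queues with a single server,'' \emph{Proc. Cambridge Philos. Soc.}, vol. 48, 1952.
\bibitem{Lynch} N. A. Lynch, \emph{Distributed Algorithms}. Morgan Kaufmann, 1996.
\end{thebibliography}

\end{document}
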